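# Rational singularities of effective loci: an optimal criterion and sharp bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song proved that the locus $W^0\subset\operatorname{Pic}(X)$ of effective line bundles has rational singularities at $L$ if every divisor in $|L|$ is semi-regular. We show that it is enough for the scheme of non-semi-regular divisors to have log canonical threshold greater than $1$, and that this first-order condition is optimal. Under Song's hypothesis we strengthen rationality to sharp statements about pairs, log canonical thresholds and minimal exponents. This proves a lower bound proposed by Budur and Doan. It also shows that the theta divisor of a curve of genus at least $3$ has minimal exponent at least $3/2$, with equality exactly for hyperelliptic curves.

## 1. Introduction

We work over $\mathbb C$. By the Lefschetz principle, the results hold over any algebraically closed field of characteristic zero.

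Let $X$ be a smooth projective variety. Let $W^j\subset\operatorname{Pic}(X)$ be the locus where $h^0\ge j+1$, with its determinantal scheme structure, and let $\mathcal I_j$ be its ideal. Fix an effective line bundle $L$ and put
$$a=h^0(L),\qquad b=h^1(L),\qquad q=h^1(\mathcal O_X),\qquad c=b-a+1.$$
If $b<a$, then $W^0=\operatorname{Pic}(X)$ near $L$ (see §2), and this is smooth. **We therefore assume $b\ge a$.** Both $W^0$ and $\operatorname{Div}(X)$ then have expected dimension $q-c$.

The cup product $H^1(\mathcal O_X)\otimes H^0(L)\to H^1(L)$ gives a map of bundles on $|L|$,
$$\ell:H^1(\mathcal O_X)\otimes\mathcal O\longrightarrow H^1(L)\otimes\mathcal O(1).$$
A divisor $D\in|L|$ is *semi-regular* if $H^1(\mathcal O_D(D))\to H^2(\mathcal O_X)$ is injective. By the long exact sequence, this means that $\ell$ is surjective at $D$. So the $b\times b$ minors of $\ell$ define the scheme $\Sigma\subset|L|$ of non-semi-regular divisors. Set
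$$\tau=\operatorname{lct}(|L|,\Sigma),$$
with $\tau=\infty$ if $\Sigma=\emptyset$ and $\tau=0$ if $\Sigma=|L|$. This number depends only on the cup product. The bundle $L$ is called *semi-regular* if $\Sigma=\emptyset$.

### Previous results

* Kempf [Ke] proved that $W^0$ has rational singularities when $X$ is a curve. Song [So] proved this for every $X$ at every semi-regular $L$. There are versions for stable bundles on curves [BD] and for 1-generic matrices [CK]. All of these concern the case $\tau=\infty$.
* For square matrices, Bath and Mustață [BM] proved that the determinantal hypersurface has rational singularities if and only if the incidence scheme has the expected dimension and rational singularities.
* The thresholds $\operatorname{lct}(\operatorname{Pic},W^j)$ are known for general curves [Zh, Bu]. Budur and Doan [BD, Question 4.7] asked whether Hankel matrices have the smallest thresholds among 1-generic matrices; see also [BD2] on hyperelliptic curves. For semi-regular $L$, [BM, Theorem 1.1] gives $\operatorname{lct}_L(\operatorname{Pic},W^0)\ge b/a$.
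* For a hypersurface, rationality means that the minimal exponent satisfies $\tilde\alpha>1$ [Sa]. For singular theta divisors of curves, Schnell and Yang [SY, Theorem 5.1] showed that $1<\tilde\alpha\le2$, and that $\tilde\alpha=3/2$ in the hyperelliptic case.

### New results

The first theorem weakens Song's hypothesis.

**Theorem A.**

1. If $\tau>1$, then $W^0$ has dimension $q-c$ and rational singularities at $L$. Its tangent cone at $L$ also has rational singularities.
2. If $\tau\ge1$, then near $L$ the scheme $W^0$ is reduced, Cohen–Macaulay and Du Bois, of dimension $q-c$.
3. Conversely, let $\beta:\mathbb C^q\otimes\mathbb C^a\to\mathbb C^b$ be any surjection with $1\le c\le q$ and $\tau(\beta)\le1$. Then there is a pair $(X,L)$ with cup product $\beta$ such that $W^0$ does not have rational singularities at $L$.
4. For arbitrary $\tau$, the scheme $W^0$ has dimension $q-c$ and rational singularities at $L$ if and only if $\operatorname{Div}(X)$ has dimension $q-c$ and rational singularities along $|L|$.

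Semi-regularity forces $q\ge a+b-1$. In contrast, a general cup product has $\tau>1$ as soon as $q\ge b+1$, and all such cup products occur (Example 3.4).

The next two theorems strengthen Song's conclusion. Let $W$ be a variety with nonzero ideals $\mathfrak a_j$, and let $\pi:\widetilde W\to W$ be a log resolution with $\mathfrak a_j\mathcal O_{\widetilde W}=\mathcal O(-G_j)$. Following [ST], the pair $(W,\prod\mathfrak a_j^{t_j})$ is *rational* if $W$ is Cohen–Macaulay and
$$\pi_*\omega_{\widetilde W}\big(-\lfloor\textstyle\sum t_jG_j\rfloor\big)=\omega_W.$$
When all $t_j=0$, this is Kempf's criterion for rational singularities.

**Theorem B.** Let $L$ be semi-regular.

1. The pair $(W^0,\prod_{j=1}^{a-1}\mathcal I_j^{t_j})$ is rational near $L$ whenever $t_j\ge0$ and
$$\sum_{j=1}^k(k-j+1)\,t_j<k\qquad(k=1,\dots,a-1).\tag{1}$$
In particular, $(W^0,\mathcal I_1^{\,t})$ is rational for all $0\le t<1$.
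2. Let $0\le j\le a-1$ and $(c,j)\ne(1,0)$. Then
$$\operatorname{lct}_L(\operatorname{Pic}(X),W^j)\ \ge\ \frac{a+b-1}{a-j}.$$
For $(c,j)=(1,0)$ the threshold is $1$.

Both statements are sharp for all $a\le b$. On a hyperelliptic curve, the conditions (1) are necessary and equality holds in part 2.

**Theorem C.** Let $L$ be semi-regular with $a=b\ge2$, so that $W^0$ is a divisor singular at $L$. Then
$$\tfrac32\le\tilde\alpha_L(W^0)\le2.$$
Moreover, $\tilde\alpha_L(W^0)=3/2$ if and only if $W^1$ has codimension $3$ at $L$.

On a curve, every effective line bundle is semi-regular. By Martens' theorem [ACGH, IV.5], $\dim W^1_{g-1}=g-3$ exactly for hyperelliptic curves. This gives:

**Corollary D.** The theta divisor of a smooth projective curve of genus $g\ge3$ has minimal exponent at least $3/2$. Equality holds if and only if the curve is hyperelliptic.

The proofs of Theorems B and C apply verbatim to every 1-generic matrix of linear forms. Theorem B(2) then gives the lower bound asked for in the first part of [BD, Question 4.7].

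We stratify jets by Smith normal form, an idea due to Docampo [Do] and used in [Zh, BM]. The order-by-order count in §4 is modelled on Zhu's work on curves. For Theorem A we apply the stratification on $|L|$ instead of on $\operatorname{Pic}(X)$. For Theorem C we construct a special log resolution.

## 2. Preliminaries

### The local model

We use the following standard description [GL, Kl]. On a smooth irreducible affine neighbourhood $U$ of $o=[L]$, the cohomology of a Poincaré bundle is computed, after any base change, by a complex of free modules
$$\mathcal O_U^a\xrightarrow{A}\mathcal O_U^b\longrightarrow\cdots$$
whose differentials vanish at $o$. This minimal complex is unique up to isomorphism near $o$.

The ideal $\mathcal I_j$ is generated by the $(a-j)$-minors of $A$, with $\mathcal I_a=\mathcal O_U$. Put $\mathbb P=|L|=\mathbb P^{a-1}$. The part of $\operatorname{Div}(X)$ over $U$ is
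$$Y=\{(u,[x])\in U\times\mathbb P: A(u)x=0\}.$$
The projection $\varphi:Y\to W^0$ is an isomorphism over $W^0\setminus W^1$. We use the notation $W^j,\mathcal I_j,Y,\varphi$ for any $b\times a$ matrix on a smooth variety.

The linear part $\bar A$ of $A$ is a matrix of linear forms on $T=T_oU=H^1(\mathcal O_X)$. Up to sign it is the cup product, so we may write $\bar A(v)x=\ell(x)v$. Let $\bar W\subset T$ and $\bar Y\subset T\times\mathbb P$ be the schemes $W^0$ and $Y$ attached to $\bar A$.

### Jets

For $m\ge1$, let $R_m=\mathbb C[s]/(s^m)$, and let $Z_m$ be the scheme of $R_m$-points of a scheme $Z$. Thus $\dim Z_m=m\dim Z$ for smooth $Z$.

A matrix over $R_m$ has *type* $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$, with $0\le\lambda_i\le m$, if its Smith normal form has diagonal entries $s^{\lambda_i}$. Types over a discrete valuation ring are defined in the same way. We write $|\lambda|=\sum\lambda_i$. The empty set has codimension $\infty$.

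### Quoted results

Here $V$ is a smooth variety.

* **(J1)** For a closed subscheme $Z\subset V$, one has $\operatorname{lct}(V,Z)=\min_m\operatorname{codim}(Z_m,V_m)/m$, and the minimum is attained [M2].
* **(J2)** An integral local complete intersection $Z$ has rational singularities if and only if every $Z_m$ is irreducible [M1].
* **(J3)** Let $E$ be a prime divisor over $V$, with log discrepancy $\operatorname{ld}_V(E)$, and fix finitely many nonzero ideals. For $m\gg0$ there is a constructible subset of $V_m$ of codimension $\operatorname{ld}_V(E)$ on which each of these ideals has the same order as along $E$ [ELM, Theorem 2.1].
* **(R1)** Let $\varphi:Y\to W$ be proper with $R\varphi_*\mathcal O_Y=\mathcal O_W$. If $Y$ has rational, respectively Du Bois, singularities, then so does $W$ ([Ko]; [KK, Theorem 1.6]).
* **(R2)** If a Cartier divisor has rational, respectively Du Bois, singularities, then so does the ambient scheme near it [El, KS].
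* **(E1)** Let $D\subset V$ be a reduced divisor. Take a log resolution that is an isomorphism off $D$ and on which the strict transform of $D$ is smooth. Then $\tilde\alpha(D)\ge\min_E\operatorname{ld}_V(E)/\operatorname{ord}_E(D)$, where $E$ runs over the exceptional divisors [MP, Corollary D].
* **(E2)** For every component $Z$ of $\operatorname{Sing}D$, one has $\tilde\alpha(D)\le\frac12\operatorname{codim}_VZ$ [SY, §1.1].

## 3. Proof of Theorem A

### 3.1. The incidence scheme

**Proposition 3.1.** Let $A$ be a $b\times a$ matrix, with $b\ge a$, on a smooth variety $U$ of dimension $q$. Write $W=W^0$.

1. If $\dim Y\le q-c$, then $Y$ and $W$ are Cohen–Macaulay of pure dimension $q-c$, and $R\varphi_*\mathcal O_Y=\mathcal O_W$.
2. $W$ has pure dimension $q-c$ and rational singularities if and only if $Y$ does.

Part 1 is Kempf's construction. For $a=b$, part 2 is [BM, Theorem 1.3].

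*Proof.* Every component of $Y$ or of $W$ has dimension at least $q-c$, and $\varphi$ is surjective. So in part 1 both schemes have pure dimension $q-c$. The scheme $Y$ is then a local complete intersection. Its Koszul resolution pushes forward to the Eagon–Northcott resolution of $\mathcal O_W$ [La, Appendix B.2]. This proves part 1. Together with (R1), it also proves the "if" direction of part 2.

Conversely, suppose $W$ has pure dimension $q-c$ and rational singularities. Let $Z$ be a component of the locus where $\dim\ker A=k$, with $k\ge2$. Write $(S,\mathfrak n)=\mathcal O_{U,Z}$ and $S/I=\mathcal O_{W,Z}$, and let $d=\dim S/I$. Then $\dim S=d+c>d$. Splitting off an identity block of $A$ shows that $I\subset\mathfrak n^k$.

We claim that $d\ge k$. If $d=0$, then $S/I$ is a field, so $\mathfrak n=I\subset\mathfrak n^2$, which is impossible. So $d\ge1$. Choose $z_1,\dots,z_d\in\mathfrak n$ generating a reduction of $\mathfrak n/I$. In a $d$-dimensional local ring with rational singularities, every ideal $J$ satisfies $\overline{J^d}\subset J$ [LT, Theorem 2.1]. Hence
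$$\mathfrak n^d\subset(z_1,\dots,z_d)+\mathfrak n^k.$$
If $d<k$, Nakayama's lemma gives $\mathfrak n^d\subset(z_1,\dots,z_d)$. This contradicts $\dim S>d$, and proves the claim.

It follows that $\dim\varphi^{-1}(Z)\le(q-c-k)+(k-1)<q-c$. So no component of $Y$ lies over $W^1$. Therefore $Y$ is a reduced local complete intersection of pure dimension $q-c$, and $\varphi$ is birational.

Let $\pi:\widetilde Y\to Y$ be a resolution. The trace maps give inclusions
$$\varphi_*\pi_*\omega_{\widetilde Y}\subset\varphi_*\omega_Y\subset\omega_W.$$
These are equalities, because $W$ has rational singularities. By adjunction,
$$\omega_Y=\varphi^*\omega_U\otimes\mathcal O(b-a),\tag{2}$$
which is $\varphi$-globally generated since $b\ge a$. Hence $\pi_*\omega_{\widetilde Y}=\omega_Y$. As $Y$ is Cohen–Macaulay, it has rational singularities. ∎

Applying part 2 to small neighbourhoods of $o$ proves **Theorem A(4)**.

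### 3.2. The linear model

**Proposition 3.2.** Put $V=T\times\mathbb P$ and $n=q-c=\dim V-b$.

1. $\tau\ge1$ if and only if $\operatorname{lct}(V,\bar Y)\ge b$. In this case $\bar Y$ is a reduced local complete intersection of pure dimension $n$.
2. $\tau>1$ if and only if $\bar Y$ has pure dimension $n$ and rational singularities.

*Proof.* If $\Sigma=\mathbb P$, then $\dim\bar Y>n$ and all four conditions fail. So assume $\Sigma\ne\mathbb P$. In particular $q\ge b$.

Let $S_{m,\nu}\subset\mathbb P_m$ be the set of jets along which $\ell$ has type $\nu=(\nu_1,\dots,\nu_b)$. We claim that
$$\tau>1\iff\operatorname{codim}S_{m,\nu}>|\nu|\ \text{ for all }m\text{ and all }\nu\ne0,\tag{3}$$
and that the same holds with $\ge$ on both sides.

Along any arc extending a jet in $S_{m,\nu}$, the Smith exponents of $\ell$ are at least the $\nu_i$. So the arc has order at least $|\nu|$ along $\Sigma$. By (J1),
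$$\operatorname{codim}S_{m,\nu}\ge\operatorname{codim}(\Sigma_{|\nu|},\mathbb P_{|\nu|})\ge\tau|\nu|.$$
This gives the forward implications. Conversely, $\Sigma_m$ is the union of the $S_{m,\nu}$ with $|\nu|\ge m$, so (J1) gives the reverse implications.

The fibre of $\bar Y_m\to\mathbb P_m$ over $\gamma\in S_{m,\nu}$ is the kernel of $\ell(\gamma):R_m^q\to R_m^b$. It has dimension $m(q-b)+|\nu|$. So the part of $\bar Y_m$ over a nonempty $S_{m,\nu}$ has dimension
$$mn+|\nu|-\operatorname{codim}S_{m,\nu}.\tag{4}$$
The part with $\nu=0$ is a vector bundle over $(\mathbb P\setminus\Sigma)_m$. It is open and irreducible, of dimension $mn$. Also, every component of $\bar Y_m$ has dimension at least $mn$, since $\bar Y_m$ is locally cut out by $mb$ equations in $V_m$.

By (3) and (4), $\tau\ge1$ if and only if $\dim\bar Y_m=mn$ for all $m$. By (J1), this is equivalent to $\operatorname{lct}(V,\bar Y)\ge b$. The cases $m=1,2$ then show that $\bar Y$ is a generically smooth local complete intersection, hence reduced. This proves part 1.

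In the same way, $\tau>1$ if and only if every $\bar Y_m$ is irreducible. If $\tau>1$, then $\bar Y$ is therefore integral, and it has rational singularities by (J2). Conversely, suppose $\bar Y$ has pure dimension $n$ and rational singularities. It is normal, and it is connected because scaling contracts it to $\{0\}\times\mathbb P$. So it is integral, and (J2) gives $\tau>1$. ∎

### 3.3. Proof of Theorem A(1) and A(2)

Assume $\tau\ge1$. By Propositions 3.1 and 3.2, $\bar W$ has codimension $c$ and $R\varphi_*\mathcal O_{\bar Y}=\mathcal O_{\bar W}$. If $\tau>1$, then $\bar W$ has rational singularities.

In either case the pair $(V,\mathcal I_{\bar Y}^{\,b})$ is log canonical. Each component of the reduced scheme $\bar Y$ has codimension $b$, so it is a log canonical centre of this pair. A union of log canonical centres is Du Bois [KK, Theorem 1.4]. Hence $\bar Y$ is Du Bois, and by (R1) the scheme $\bar W$ is reduced and Du Bois.

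Let $z:\mathcal U\to\mathbb A^1$ be the deformation of $U$ to the normal cone of $o$. It is smooth, its fibre over $0$ is $T$, and over $\mathbb G_m$ it is $U\times\mathbb G_m$. Since $A(o)=0$, the matrix $z^{-1}A$ is regular on $\mathcal U$. It restricts to $\bar A$ on $T$. Let $\mathcal W\subset\mathcal U$ be defined by its maximal minors.

The special fibre $\bar W$ has codimension $c$ in $T$. So near this fibre, $\mathcal W$ has codimension $c$ and is Cohen–Macaulay, and $z$ is a nonzerodivisor on it. Thus $\mathcal W$ is the scheme-theoretic closure of $W^0\times\mathbb G_m$, and $\bar W$ is the tangent cone of $W^0$ at $o$.

By (R2), $\mathcal W$ is Du Bois in a neighbourhood of $\bar W$, and has rational singularities there if $\tau>1$. This neighbourhood meets $\{o\}\times\mathbb G_m$, whose closure contains $0\in\bar W$. Hence $W^0$ has the stated properties at $o$. ∎

### 3.4. Optimality

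**Proposition 3.3.** Let $A$ be a $b\times a$ polynomial matrix on $\mathbb C^q$ with $A(0)=0$. Suppose its linear part defines a surjection $\mathbb C^q\otimes\mathbb C^a\to\mathbb C^b$. Then $A$, in suitable étale coordinates, is the matrix attached in §2 to some pair $(X,L)$.

*Proof.* Choose an abelian variety $B$ of dimension $q$ and étale coordinates at $0\in B$. Regard $A$ as a matrix near $0\in B$, and extend $\operatorname{coker}(A^{\mathsf T})$ to a coherent sheaf $\mathcal Q$ on $B$. After twisting by a sufficiently ample line bundle, we may assume $H^i(\mathcal Q\otimes\alpha)=0$ for all $i>0$ and all $\alpha\in\operatorname{Pic}^0(B)$.

The Fourier–Mukai transform $\mathcal E$ of $\mathcal Q$, taken with the Poincaré bundle $\mathcal P$, is then a nonzero vector bundle on $\widehat B$. Put
$$X=\operatorname{Proj}_{\widehat B}\operatorname{Sym}\mathcal E^\vee,\qquad L=\mathcal O_X(1).$$
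Then $\operatorname{Pic}^0(X)=B$, and the derived direct image of $L$ on $\widehat B$ is $\mathcal E^\vee$.

Let $p:B\times\widehat B\to B$ be the projection. Grothendieck duality and Mukai's inversion theorem [Muk] give
$$Rp_*(\mathcal E^\vee\otimes\mathcal P)\simeq R\mathcal Hom\big(Rp_*(\mathcal E\otimes\mathcal P^{-1})[q],\mathcal O_B\big)\simeq R\mathcal Hom(\mathcal Q,\mathcal O_B).$$
So the minimal complex of $L$ is dual to the minimal free resolution of $\mathcal Q$ at $0$. The surjectivity hypothesis says that the rows of $A$ are linearly independent modulo $\mathfrak m_0^2$. Hence that resolution begins with $A^{\mathsf T}$. ∎

*Proof of Theorem A(3).* Let $\bar A$ be the linear matrix given by $\beta$. By Proposition 3.3, it suffices to find a polynomial matrix $A$ with linear part $\bar A$ whose scheme $W^0$ does not have rational singularities at $0$.

If $\tau=1$, take $A=\bar A$. By Propositions 3.1 and 3.2, $\bar W$ has pure dimension $q-c$ and does not have rational singularities. Its non-rational locus is a nonempty closed cone, so it contains $0$.

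If $\tau<1$, the set of $w\in V$ with $\operatorname{lct}_w(V,\bar Y)<b$ is nonempty by Proposition 3.2. It is closed and stable under scaling, so it contains a point $w\in\{0\}\times\mathbb P$. Take $A=\bar A+H$, where $H$ is a general matrix of forms of degree $N\gg0$.

For each $v\ne0$, the affine map $H\mapsto A(v)$ is onto the space of matrices. A dimension count therefore gives $\dim(W^0\setminus\{0\})\le q-c$. Since $q\ge c$, the scheme $W^0$ has pure dimension $q-c$.

We have $\mathcal I_Y\subset\mathcal I_{\bar Y}+\mathfrak m_w^N$. The inequality $\operatorname{lct}_w(\mathfrak a+\mathfrak b)\le\operatorname{lct}_w(\mathfrak a)+\operatorname{lct}_w(\mathfrak b)$ [M2] gives
$$\operatorname{lct}_w(V,Y)\le\operatorname{lct}_w(V,\bar Y)+\frac{\dim V}{N}<b.$$
By (J1) and (J2), a complete intersection of codimension $b$ with rational singularities has threshold $b$. Proposition 3.1(2) now shows that $W^0$ does not have rational singularities at $0$. ∎

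**Example 3.4.** Let $\bar A=\operatorname{diag}(v_1,v_2,v_3)+v_4J$, where $J$ is the all-ones matrix. The maximal minors of $\ell$ are, up to sign, the triple products of $x_1$, $x_2$, $x_3$ and $x_1+x_2+x_3$. So $\Sigma$ consists of six reduced points, and $\tau=2$.

More generally, let $b+1\le q<a+b-1$ and let $\beta$ be general. The universal scheme $\Sigma$ is locally a smooth pull-back of the variety of $b\times q$ matrices of non-maximal rank. That variety has threshold $q-b+1$ [Do, Theorem D]. Thresholds do not drop on a general fibre [La, §9.5], so $\tau\ge2$. On the other hand, $\Sigma\ne\emptyset$ by Lemma 4.1 below with $k=a$.

By Proposition 3.3, all these cup products occur. Theorem A(1) applies to them, while Song's theorem does not.

## 4. Proof of Theorem B

Call a $b\times a$ matrix $A$ on a smooth variety $U$ *submersive* if $d(y^{\mathsf T}Ax)$ vanishes nowhere, for all nonzero $x\in\mathbb C^a$ and $y\in\mathbb C^b$. A matrix of linear forms is submersive exactly when it is 1-generic.

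The bundle $L$ is semi-regular exactly when this condition holds at $o$. The condition is open on $U$, because $\mathbb P^{a-1}\times\mathbb P^{b-1}$ is proper. So from now on **$A$ is any submersive matrix** with $b\ge a$, and $q=\dim U$. Put
$$h(0)=0,\qquad h(k)=c+2(k-1)\quad(k\ge1).$$

**Lemma 4.1.** The locus $\{u:\dim\ker A(u)\ge k\}$ has codimension at least $h(k)$.

This is the classical argument for Martens' theorem. For linear matrices the statement is due to Eisenbud [Ei].

*Proof.* Let $k\ge1$, and let $u$ be a general point of a reduced component $Z$ of the locus. Put $K=\ker A(u)$ and $K'=\ker A(u)^{\mathsf T}$. Then $\dim K\ge k$ and $\dim K'\ge k+c-1$.

The rank of $A$ is constant on $Z$ near $u$. Hence $d(y^{\mathsf T}Ax)$ vanishes on $T_uZ$ for $x\in K$ and $y\in K'$. We obtain a linear map $K\otimes K'\to(T_uU/T_uZ)^*$ whose projectivized kernel misses the Segre variety. Its rank is therefore at least $\dim K+\dim K'-1\ge h(k)$. ∎

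**Proposition 4.2.** The jets $\gamma\in U_m$ for which $A(\gamma)$ has type $\lambda$ form a set of codimension at least
$$c\lambda_1+2(\lambda_2+\dots+\lambda_a).$$
The inequality is strict if $\lambda$ has exactly $k\ge1$ nonzero parts and $\operatorname{codim}W^{k-1}>h(k)$.

*Proof.* For $1\le j\le m$, put $k_j=\#\{i:\lambda_i\ge j\}$. Let $C_j\subset U_j$ be the set of jets of type $(\min(\lambda_i,j))_i$. Truncation maps $C_{j+1}$ into $C_j$.

By Lemma 4.1, $\operatorname{codim}C_1\ge h(k_1)$, and this is strict under the extra hypothesis. Also $\sum_jh(k_j)=c\lambda_1+2\sum_{i\ge2}\lambda_i$. So it suffices to show that each fibre of $C_{j+1}\to C_j$ has dimension at most $q-h(k_{j+1})$. We may assume $k_{j+1}\ge1$.

Fix $\gamma\in C_j$, centred at $u$, and a lift $\gamma_0\in U_{j+1}$. The lifts $\gamma_v$ of $\gamma$ are parametrized by $v\in T_uU$, and
$$A(\gamma_v)=A(\gamma_0)+s^j\,\partial_vA.$$
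Choose invertible matrices $P,Q$ over $R_{j+1}$ such that
$$PA(\gamma_0)Q=\begin{pmatrix}D&0\\0&s^jB_0\end{pmatrix}.$$
Here $D$ is diagonal of size $a-k_j$, with entries $s^e$ for exponents $e<j$, and $B_0$ is a constant $(k_j+c-1)\times k_j$ matrix.

Passing from $\gamma_0$ to $\gamma_v$ adds $s^jP(0)(\partial_vA)Q(0)$. The upper left block becomes $D$ times an invertible matrix. The off-diagonal blocks are divisible by $s^j$, so row and column operations clear them. Since all $e<j$, this changes the lower right block by a multiple of $s^{j+1}=0$.

The lower right block is therefore $s^j(B_0+B(v))$, where $B(v)$ is the lower right block of $P(0)(\partial_vA)Q(0)$. Thus $\gamma_v\in C_{j+1}$ if and only if
$$\dim\ker(B_0+B(v))=k_{j+1}.$$
For nonzero $x'$ and $y'$, we have $y'^{\mathsf T}B(v)x'=y^{\mathsf T}(\partial_vA)x$ with nonzero $x,y$ independent of $v$. So $B_0+B(v)$ is a submersive matrix on $T_uU$, with the same value of $c$. Lemma 4.1 gives the required bound. ∎

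Since $A$ is submersive, $Y$ is smooth of dimension $q-c$. By Proposition 3.1 and its proof, $W^0$ has rational singularities, $\varphi$ is a resolution, and no component of $Y$ lies over $W^1$.

For a prime divisor $E$ over $U$ or over $Y$, let $\lambda$ be the type of $A$ over the valuation ring of $E$. Then
$$\operatorname{ord}_E\mathcal I_j=\lambda_{j+1}+\dots+\lambda_a.$$
If $E$ lies over $Y$, then $\lambda_1=\infty$ and the other $\lambda_i$ are finite.

**Corollary 4.3.** For $E$ over $U$,
$$\operatorname{ld}_U(E)\ge c\lambda_1+2(\lambda_2+\dots+\lambda_a),\tag{5}$$
with strict inequality under the extra hypothesis of Proposition 4.2. For $E$ over $Y$,
$$\operatorname{ld}_Y(E)\ge\lambda_2+\dots+\lambda_a.\tag{6}$$

*Proof.* The first statement follows from Proposition 4.2 and (J3), applied to the ideals $\mathcal I_j$.

For (6), put $\mu=\lambda_2+\dots+\lambda_a$ and take $m\gg0$. By (J3), applied to the $\mathcal I_j$ with $j\ge1$, there is a subset of $Y_m$ of codimension $\operatorname{ld}_Y(E)$ that maps to jets $\gamma\in U_m$ of type $(m,\lambda_2,\dots,\lambda_a)$. The first part is $m$ because $A(\gamma)$ kills a unimodular vector.

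In a Smith basis, the fibre of $Y_m$ over such a $\gamma$ consists of the points $[1:x_2:\dots:x_a]$ with $x_i\in s^{m-\lambda_i}R_m$. It has dimension $\mu$. Proposition 4.2 gives
$$m(q-c)-\operatorname{ld}_Y(E)\le mq-(cm+2\mu)+\mu,$$
which is (6). ∎

*Proof of Theorem B.* Put $n_k=\lambda_{k+1}-\lambda_{k+2}\ge0$, where $\lambda_{a+1}=0$. Then $\operatorname{ord}_E\mathcal I_j=\sum_{k\ge j}(k-j+1)n_k$.

*Part 1.* For $E$ over $Y$, inequality (6) reads $\operatorname{ld}_Y(E)\ge\sum_{k\ge1}kn_k$. If some $n_k$ with $k\ge1$ is positive, the conditions (1) give
$$\sum_jt_j\operatorname{ord}_E\mathcal I_j<\operatorname{ld}_Y(E).$$
Otherwise the left side is zero, and the inequality still holds. So the multiplier ideal $\mathcal J$ of $(Y,\prod\mathcal I_j^{t_j})$ is trivial.

Choose a log resolution of $W^0$ that factors through $Y$. The sheaf in the definition of a rational pair is then $\varphi_*(\omega_Y\otimes\mathcal J)$. This equals $\varphi_*\omega_Y=\omega_{W^0}$, so the pair is rational.

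*Part 2.* For $E$ over $U$, inequality (5) reads $\operatorname{ld}_U(E)\ge\sum_{k\ge0}(c+2k)n_k$. Hence
$$\operatorname{lct}(U,W^j)\ge\min_{j\le k\le a-1}\frac{c+2k}{k-j+1}=\min_{j\le k\le a-1}\Big(2+\frac{c+2j-2}{k-j+1}\Big).$$
If $(c,j)\ne(1,0)$, the minimum is attained at $k=a-1$ and equals $(a+b-1)/(a-j)$. If $(c,j)=(1,0)$, the minimum is $1$, which is the largest possible threshold of a divisor.

*Sharpness.* Let $X$ be a hyperelliptic curve of genus $g$, and let $\deg L=d\le g-1$. All pairs $a\le b$ arise in this way. We have $c=g-d$. For $k\le a-1$, the locus $W^k=k\,g^1_2+W^0_{d-2k}$ is irreducible of codimension $c+2k$ and contains $L$ [ACGH].

For $j\le k$, the ideal $\mathcal I_j$ vanishes to order at least $k-j+1$ along $W^k$. Blowing up $W^{a-1}$ gives equality in part 2.

For $k\ge1$, the component of $\varphi^{-1}(W^k)$ that dominates $W^k$ has codimension $k$ in $Y$. Blowing it up shows that $\mathcal J$ is nontrivial over every neighbourhood of $L$ if the $k$-th condition in (1) fails. By (2), $\omega_Y$ is $\varphi$-globally generated, so then $\varphi_*(\omega_Y\otimes\mathcal J)\ne\omega_{W^0}$ at $L$. ∎

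## 5. Proof of Theorem C

Let $a=b\ge2$ and $f=\det A$. The divisor $W^0$ is reduced. It is smooth off $W^1$, where it is isomorphic to $Y$, and it has multiplicity at least $2$ along $W^1$. So $\operatorname{Sing}W^0=W^1$ as sets.

On an arbitrary log resolution, (5) gives ratios close to $1$ when $\lambda_1$ is much larger than $\lambda_2$. We construct a resolution with no such exceptional divisors.

**Proposition 5.1.** There is a log resolution of $(U,W^0)$, which is an isomorphism over $U\setminus W^1$, such that the strict transform of $W^0$ is smooth and every exceptional divisor satisfies $\lambda_1=\lambda_2>0$.

*Proof.* **Step 1: diagonalization.** Let $U'\to U$ be the blow-up of $\mathcal I_1\cdots\mathcal I_{a-1}$. It is an isomorphism over $U\setminus W^1$, and every $\mathcal I_j\mathcal O_{U'}$ is invertible.

Fix a point $p\in U'$ and write $\mathcal O=\mathcal O_{U',p}$. The ideal of entries of $A$ is principal in $\mathcal O$, so one entry divides all the others. Clear its row and column. The ideals of minors of the remaining block are again principal. By induction, $A$ is equivalent over $\mathcal O$ to
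$$\operatorname{diag}(e_1,\dots,e_a),\qquad e_a\mid\cdots\mid e_2\mid e_1.$$
Thus $\mathcal I_j\mathcal O=(e_{j+1}\cdots e_a)$. Choose $h_j\in\mathcal I_j$ generating this ideal, with $h_a=1$. Put $g=e_1/e_2$. Then
$$f=gw,\qquad w=\text{unit}\cdot e_2h_1=\text{unit}\cdot h_1^2/h_2.$$
The local equations $g$ define an effective Cartier divisor $G$ on $U'$, with ideal $\mathcal I_0\mathcal I_2\mathcal I_1^{-2}$. Off $W^1$, it coincides with $W^0$.

**Step 2: vector fields.** Let $\partial$ be a vector field on $U$, and put $\xi=e_2\partial$. Differentiating minors gives $\partial\mathcal I_j\subset\mathcal I_{j+1}$. For $1\le j\le a-1$ we have $e_{j+1}\mid e_2$, so
$$\xi(\mathcal I_j)\subset e_2\,\mathcal I_{j+1}\mathcal O\subset\mathcal I_j\mathcal O.$$
For $h\in\mathcal I_j$, it follows that
$$\xi\Big(\frac h{h_j}\Big)=\frac{\xi h}{h_j}-\frac h{h_j}\cdot\frac{\xi h_j}{h_j}\in\mathcal O.$$
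The ring $\mathcal O$ is a localization of the $\mathcal O_U$-algebra generated by these ratios $h/h_j$. So $\xi$ is a regular vector field near $p$. Moreover, $\xi h_j\in(h_j)$ for all $j\ge1$, and hence $\xi w\in(w)$.

**Step 3: transversality.** Suppose $g(p)=0$, and let $u\in U$ be the image of $p$. The matrix $\operatorname{adj}(A)/h_1$ is equivalent over $\mathcal O$ to
$$\operatorname{diag}(1,\,e_1/e_2,\,\dots,\,e_1/e_a).$$
Every entry after the first is divisible by $g$. So the value of $\operatorname{adj}(A)/h_1$ at $p$ is a rank one matrix $xy^{\mathsf T}$. Jacobi's formula $\partial f=\operatorname{tr}(\operatorname{adj}(A)\,\partial A)$ gives
$$(\partial f/h_1)(p)=y^{\mathsf T}(\partial A)(u)\,x.$$
Since $A$ is submersive, we can choose $\partial$ so that this number is nonzero. Then $\xi f/w$ is a unit at $p$, and so is
$$\xi g=\frac{\xi f}{w}-g\,\frac{\xi w}{w}.$$

**Step 4: resolution.** Let $U''$ be the normalization of $U'$. Let $\Delta\subset U''$ be the reduced preimage of $W^1$, which is locally the support of $\operatorname{div}(h_1)$. Let $\widetilde U\to U''$ be the functorial log resolution of $(U'',\Delta)$. It is an isomorphism over $U\setminus W^1$, and the preimage of $W^1$ is a simple normal crossing divisor $\sum E_i$. Since $\operatorname{codim}W^1\ge3$, the $E_i$ are exactly the exceptional divisors of $\widetilde U\to U$.

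In characteristic zero, vector fields lift to the normalization [Se]. Vector fields tangent to $\Delta$ lift to the functorial log resolution [GKK, §4]. Since $\xi h_1\in(h_1)$, the field $\xi$ of Step 3 therefore lifts to $\widetilde U$ over a neighbourhood of $p$.

The relation $\xi h_1\in(h_1)$ also shows that the lift is tangent to every $E_i$. Hence it is tangent to all their intersections. On the other hand, $\xi g$ is a unit. This applies at every $p\in G$, so the pull-back $\widetilde G$ of $G$ is smooth and transverse to every stratum of $\sum E_i$.

Consequently $\widetilde G+\sum E_i$ has simple normal crossings, and $\widetilde G$ contains no $E_i$. So $\widetilde G$ is the strict transform of $W^0$, and
$$\lambda_1(E_i)-\lambda_2(E_i)=\operatorname{ord}_{E_i}(g)=0.$$
Finally, $\lambda_2(E_i)>0$ because $E_i$ lies over $W^1$. ∎

*Proof of Theorem C.* Let $E$ be an exceptional divisor of this resolution. We have $\operatorname{ord}_Ef=|\lambda|\ge2\lambda_1$. Inequality (5) with $c=1$ gives
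$$\frac{\operatorname{ld}_U(E)}{\operatorname{ord}_Ef}\ \ge\ 2-\frac{\lambda_1}{|\lambda|}\ \ge\ \frac32.\tag{7}$$
By (E1), $\tilde\alpha_L(W^0)\ge3/2$.

Every component of $W^1$ has codimension at least $3$ by Lemma 4.1. It has codimension at most $4$, since $W^1$ is defined by the submaximal minors of a square matrix. Apply (E2) on arbitrarily small neighbourhoods of $L$. This gives $\tilde\alpha_L\le2$ in all cases, and $\tilde\alpha_L=3/2$ if $W^1$ has codimension $3$ at $L$.

Otherwise, shrink $U$ so that $\operatorname{codim}W^1=4>h(2)$. If $E$ has at least three nonzero parts $\lambda_i$, the second inequality in (7) is strict. If it has exactly two, the first inequality is strict by Corollary 4.3. There are finitely many exceptional divisors, so (E1) gives $\tilde\alpha_L>3/2$. ∎

**Remark.** For general $X$ there is no gap above $3/2$. By Proposition 3.3, for each $m\ge1$ the matrix
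$$\begin{pmatrix}v_1&v_2+v_4^m\\ v_2-v_4^m&v_3\end{pmatrix}$$
comes from a semi-regular line bundle. Its determinant $v_1v_3-v_2^2+v_4^{2m}$ has minimal exponent $\frac32+\frac1{2m}$.
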